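\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{url}
\usepackage{algpseudocode}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}

\theoremstyle{definition}
\newtheorem{alg}[thm]{Algorithm}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand\NN{\mathbb N}
\newcommand\QQ{\mathbb Q}
\newcommand\ZZ{\mathbb Z}
\newcommand\kk{\Bbbk}
\newcommand\mm{\mathfrak m}
\renewcommand\aa{{\mathbf a}}
\newcommand\bb{{\mathbf b}}
\newcommand\ee{{\mathbf e}}
\newcommand\vv{{\mathbf v}}
\newcommand\one{{\mathbf 1}}
\newcommand\wH{\widetilde H}

\DeclareMathOperator\supp{supp}
\DeclareMathOperator\Tor{Tor}

\begin{document}

\title[Simplicial complexes for tangent cones]{On simplicial complexes for the Betti numbers of tangent cones of numerical monoids}
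\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Betti numbers of a numerical monoid algebra can be read from the homology of squarefree divisor complexes. Moscariello and Sammartano asked whether the Betti numbers of its tangent cone also admit a simplicial description. We show that they do, using complexes on $k+1$ vertices for a monoid with $k$ generators. These complexes are built from the maximum factorization length, whose recurrence leads to a dynamic algorithm for all graded Betti numbers. We then determine when the ground field can matter: the Betti numbers of the tangent cone are independent of the characteristic for every $k$-generated numerical monoid if and only if $k \le 5$. We also prove that they are eventually quasipolynomial in polynomial families of monoids.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Two graded rings are commonly attached to a numerical monoid $S$: the monoid algebra $\kk[S]$, and its tangent cone $G_S$, which is the associated graded ring at the origin. The Betti numbers of $\kk[S]$ are the dimensions of the homology groups of the squarefree divisor complexes of $S$~\cite{brunsherzog,campillomarijuan}. This description underlies much of what is known about them, including their dependence on the characteristic of $\kk$~\cite{brunsherzog} and their behavior in parametrized families~\cite{bgwsemigroups,vu}.

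The tangent cone is less accessible. It has nilpotent elements, it need not be Cohen--Macaulay, and its number of defining equations is unbounded even when $S$ has three generators (see~\cite{herzogstamate}). Its Betti numbers have mostly been found through standard bases, one family at a time. Examples include shifted monoids~\cite{herzogstamate}, monoids with three generators~\cite{lantuvu}, and certain Cohen--Macaulay tangent cones with four generators~\cite{mete,sahinsahin}; see~\cite{stamate} for a survey. The list of open problems of Moscariello and Sammartano begins with the following question, which is not marked as solved in the 2026 revision of that list.

\begin{prob}\cite[Problem~1]{openproblems}\label{pr:main}
Can the total or graded Betti numbers of $G_S$ be computed from the homology of suitable simplicial complexes?
\end{prob}

We answer Problem~\ref{pr:main} affirmatively. Our algorithm for the Betti numbers uses an idea of Barron, O'Neill and Pelayo~\cite{dynamic}: factorization invariants at $n$ are governed by their values at the elements $n - n_i$, where $n_i$ is a generator, and such recurrences are best stated on the quotient group $\ZZ$. We apply this to the maximum factorization length. This length also assigns a number to each set of generators, and the sets that receive a given number form a strand of the Koszul complex of $G_S$. The remaining ingredient, passing from Koszul complexes to simplicial chains, is the one used in~\cite{brunsherzog,campillomarijuan}.

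Section~\ref{s:background} fixes notation. In Section~\ref{s:complexes}, we introduce the complexes (Definition~\ref{d:complexes}) and prove that they compute all graded Betti numbers of $G_S$ (Theorem~\ref{t:main}). In Section~\ref{s:dynamic}, we bound the degrees that can contribute, obtain a dynamic algorithm (Algorithm~\ref{a:betti}), and treat polynomial families (Theorem~\ref{t:families}). In Section~\ref{s:char}, we show that the characteristic never matters with at most five generators and can matter with any larger number (Theorem~\ref{t:threshold}). We also show that the homology of any simplicial complex occurs for some complete intersection monoid (Theorem~\ref{t:universal}). Section~\ref{s:futurework} collects some questions that remain.

\section{Background}\label{s:background}

Throughout, $\kk$ is a field, $\NN$ is the set of non-negative integers, and $[k] = \{1, \ldots, k\}$. We write $S = \langle n_1, \ldots, n_k \rangle$ for a numerical monoid with minimal generators $n_1, \ldots, n_k$, and we put $n_F = \sum_{i \in F} n_i$ for $F \subset [k]$.

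\begin{defn}\label{d:length}
For $n \in \ZZ$, let $\mathsf Z(n) = \{\aa \in \NN^k : a_1n_1 + \cdots + a_kn_k = n\}$ be the set of \emph{factorizations} of $n$. A factorization $\aa$ has \emph{length} $|\aa| = a_1 + \cdots + a_k$ and \emph{support} $\supp(\aa) = \{i : a_i > 0\}$. We define
$$M(n) = \max\{|\aa| : \aa \in \mathsf Z(n)\},$$
with the convention that $M(n) = -\infty$ when $n \notin S$.
\end{defn}

With this convention, the recurrence for length sets in~\cite[Lemma~3.5]{dynamic} gives the following on all of $\ZZ$.

\begin{lemma}\label{l:recurrence}
We have $M(0) = 0$, and $M(n) = 1 + \max_i M(n - n_i)$ for each nonzero $n \in \ZZ$. In particular, $M(n) \ge M(n - n_i) + 1$ for all $n \in \ZZ$ and $i \in [k]$.
\end{lemma}

\begin{proof}
For $n \ne 0$, the factorizations of $n$ are the vectors $\aa + \ee_i$ with $i \in [k]$ and $\aa \in \mathsf Z(n - n_i)$. For $n = 0$, the final inequality holds since $M(-n_i) = -\infty$.
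\end{proof}

\begin{defn}\label{d:tangentcone}
Let $\mm = (t^{n_1}, \ldots, t^{n_k}) \subset \kk[S]$. The \emph{tangent cone} of $S$ is
$$G_S = \bigoplus_{j \ge 0} \mm^j/\mm^{j+1}.$$
It is a quotient of $P = \kk[x_1, \ldots, x_k]$, where $x_i$ maps to the class of $t^{n_i}$ in $\mm/\mm^2$. Both rings are $\ZZ^2$-graded by $\deg x_i = (n_i, 1)$, and we set
$$\beta_{i,(n,j)}(G_S) = \dim_\kk \Tor_i^P(G_S, \kk)_{(n,j)}.$$
Summing over $n$ gives the usual graded Betti number $\beta_{i,j}(G_S)$, and summing over both $n$ and $j$ gives the total Betti number $\beta_i(G_S)$.
\end{defn}

\begin{remark}\label{r:basis}
The ideal $\mm^j$ is spanned by the monomials $t^n$ with $M(n) \ge j$. So $G_S$ has a basis $\{\overline{t^n} : n \in S\}$, where $\overline{t^n}$ has degree $(n, M(n))$, and
\begin{equation}\label{eq:product}
x_i \cdot \overline{t^n} =
\begin{cases}
\overline{t^{n + n_i}} & \text{if } M(n + n_i) = M(n) + 1, \\
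0 & \text{otherwise.}
\end{cases}
\end{equation}
The power series ring $\kk[[S]]$, which is used in~\cite{openproblems}, has the same tangent cone.
\end{remark}

All homology below is computed from augmented chain complexes, so a face with $i$ vertices has degree $i - 1$, also when $i = 0$. The void complex, which has no faces, has zero homology, whereas $\wH_{-1}(\{\emptyset\}; \kk) = \kk$.

\begin{thm}\cite{brunsherzog,campillomarijuan}\label{t:classical}
Let $\Sigma(n) = \{F \subset [k] : n - n_F \in S\}$ denote the squarefree divisor complex of $n$. The $i$th Betti number of $\kk[S]$ in degree $n$ equals $\dim_\kk \wH_{i-1}(\Sigma(n); \kk)$.
\end{thm}

\section{Simplicial complexes for the tangent cone}\label{s:complexes}

In this section, we filter $\Sigma(n)$ by factorization length and show that the layers of the filtration compute the Betti numbers of $G_S$.

\begin{defn}\label{d:complexes}
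For $n \in \ZZ$ and $F \subset [k]$, let
$$\ell_n(F) = M(n - n_F) + |F|.$$
For $j \in \ZZ$, let
$$\Sigma_j(n) = \{F \subset [k] : \ell_n(F) \ge j\},$$
and, using an additional vertex $0$, let
$$\Gamma(n,j) = \Sigma_j(n) \cup \{F \cup \{0\} : F \in \Sigma_{j+1}(n)\}.$$
\end{defn}

\begin{lemma}\label{l:complexes}
The families $\Sigma_j(n)$ and $\Gamma(n,j)$ are simplicial complexes. The first is generated by the supports of the factorizations of $n$ of length at least $j$. The second is generated by the supports of the vectors $(a_0, a_1, \ldots, a_k) \in \NN^{k+1}$ satisfying
\begin{equation}\label{eq:extended}
a_1n_1 + \cdots + a_kn_k = n
\qquad \text{and} \qquad
a_1 + \cdots + a_k - a_0 = j.
\end{equation}
\end{lemma}

\begin{proof}
Subtracting $\sum_{i \in F} \ee_i$ shows that $\ell_n(F)$ is the maximum length of a factorization of $n$ whose support contains $F$. This gives the description of $\Sigma_j(n)$. A solution of~\eqref{eq:extended} is the same thing as a factorization of $n$ of length at least $j$, and $a_0 > 0$ exactly when the length is at least $j + 1$. This gives the description of $\Gamma(n,j)$.
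\end{proof}

We can now resolve Problem~\ref{pr:main}.

\begin{thm}\label{t:main}
For every numerical monoid $S$, every field $\kk$, and all $i \ge 0$ and $n, j \in \ZZ$,
$$\beta_{i,(n,j)}(G_S)
= \dim_\kk \wH_{i-1}\big(\Sigma_j(n), \Sigma_{j+1}(n); \kk\big)
= \dim_\kk \wH_{i-1}\big(\Gamma(n,j); \kk\big).$$
\end{thm}

\begin{proof}
The module $\Tor_i^P(G_S, \kk)$ is the $i$th homology of the Koszul complex of $x_1, \ldots, x_k$ with coefficients in $G_S$. The $i$th term of this complex is free over $G_S$ on symbols $e_F$ of degree $(n_F, |F|)$, where $|F| = i$. By Remark~\ref{r:basis}, its component of degree $(n,j)$ has a basis consisting of the elements
$$[F] = \overline{t^{n - n_F}}\, e_F
\qquad \text{with} \qquad M(n - n_F) = j - |F|.$$
The condition on $F$ says that $\ell_n(F) = j$, that is, $F \in \Sigma_j(n) \setminus \Sigma_{j+1}(n)$.

If $F = \{r_1 < \cdots < r_i\}$, then the differential sends $[F]$ to
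$$\sum_{h = 1}^i (-1)^{h-1} \big(x_{r_h} \cdot \overline{t^{n - n_F}}\big)\, e_{F \setminus \{r_h\}}.$$
By Lemma~\ref{l:recurrence}, $\ell_n(F \setminus \{r_h\}) \ge j$. By~\eqref{eq:product}, the $h$th term equals $(-1)^{h-1}[F \setminus \{r_h\}]$ if equality holds, and it vanishes if $F \setminus \{r_h\} \in \Sigma_{j+1}(n)$. This is the boundary map of the pair $(\Sigma_j(n), \Sigma_{j+1}(n))$, which proves the first equality.

For the second, let $C \subset \Gamma(n,j)$ be the cone over $\Sigma_{j+1}(n)$ with apex $0$, taken to be void if $\Sigma_{j+1}(n)$ is void. In either case $C$ has zero homology, and
$$\Gamma(n,j) \setminus C = \Sigma_j(n) \setminus \Sigma_{j+1}(n).$$
The long exact sequence of the pair $(\Gamma(n,j), C)$ completes the proof.
\end{proof}

\begin{example}\label{e:small}
Let $S = \langle 4, 5, 11 \rangle$. We have
$$\mathsf Z(20) = \{(5,0,0), (0,4,0), (1,1,1)\},$$
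so $\Sigma(20)$ is a full simplex, and $20$ contributes nothing to the resolution of $\kk[S]$. However, $\Gamma(20,4)$ has facets $\{0,1\}$ and $\{2\}$. It is disconnected, which accounts for the equation $x_2^4$ of $G_S$. The facets of $\Gamma(20,3)$ are $\{0,1\}$, $\{0,2\}$ and $\{1,2,3\}$, so $\beta_{2,(20,3)}(G_S) = 1$. Next,
$$\mathsf Z(31) = \{(4,3,0), (5,0,1), (0,4,1), (1,1,2)\},$$
so $\Gamma(31,4)$ is the boundary of a tetrahedron. Thus $\beta_{3,(31,4)}(G_S) = 1$, and $G_S$ is not Cohen--Macaulay.
\end{example}

\begin{remark}\label{r:vertices}
The additional vertex cannot be avoided in a formula of this shape. If $G_S$ is not Cohen--Macaulay, then $\beta_k(G_S) \ne 0$ by the Auslander--Buchsbaum formula, and a complex with $\wH_{k-1} \ne 0$ has at least $k + 1$ vertices.
\end{remark}

\begin{remark}\label{r:rees}
By~\eqref{eq:extended}, $\Gamma(n,j)$ is a squarefree divisor complex of the affine monoid
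$$\{(n,j) \in \ZZ^2 : j \le M(n)\} = \langle (0,-1), (n_1,1), \ldots, (n_k,1) \rangle.$$
The algebra of this monoid is the extended Rees algebra of $\mm$, the classical flat degeneration of $\kk[S]$ to $G_S$. So Theorem~\ref{t:main} can also be deduced from the affine version of Theorem~\ref{t:classical}, by reducing modulo the nonzerodivisor of degree $(0,-1)$. Both proofs apply to any finitely generated submonoid of $\NN^d$.
\end{remark}

The case $i = 1$ counts the defining equations of $G_S$. It parallels the description of minimal presentations of $S$ by graphs of factorizations (see~\cite{numerical}).

\begin{cor}\label{c:equations}
Fix a nonzero $n \in S$ and $j \le M(n)$. Form the graph whose vertices are the factorizations of $n$ of length at least $j$, two being adjacent when their supports meet. Let $c$ be the number of components in which every factorization has length exactly $j$. Then $\beta_{1,(n,j)}(G_S)$ equals $c$ if $j < M(n)$, and it equals $c - 1$ if $j = M(n)$.
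\end{cor}

\begin{proof}
By Lemma~\ref{l:complexes}, each of these $c$ components gives a component of $\Gamma(n,j)$, and the remaining ones are all joined through the vertex $0$. This vertex is present exactly when $j < M(n)$. Now apply Theorem~\ref{t:main}.
\end{proof}

\section{A dynamic algorithm for Betti numbers}\label{s:dynamic}

To use Theorem~\ref{t:main} in computations, we need to know where to stop. In this section, we order the generators so that $n_1 < \cdots < n_k$. The following eventual form of Lemma~\ref{l:recurrence} appears in~\cite{elastsets}; we include the short proof.

\begin{lemma}\label{l:eventual}
If $n > (n_1 - 1)n_k$, then $M(n) = M(n - n_1) + 1$.
\end{lemma}

\begin{proof}
If $n \notin S$, both sides are $-\infty$. Otherwise, let $\aa \in \mathsf Z(n)$ have maximum length, so that $|\aa| \ge n_1$. If $a_1 = 0$, then by the pigeonhole principle some nonempty subsum of $\aa$ is a multiple of $n_1$. Replacing it with copies of $n_1$ gives a longer factorization, which is impossible. So $a_1 > 0$, and the claim follows from Lemma~\ref{l:recurrence}.
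\end{proof}

\begin{prop}\label{p:range}
Let $B_S = (n_1 - 1)n_k + n_2 + \cdots + n_k$. If $\Gamma(n,j)$ has nonzero homology, then $0 \le n \le B_S$ and $j$ is the length of a factorization of $n$.
\end{prop}

\begin{proof}
By Theorem~\ref{t:main}, some $F$ satisfies $\ell_n(F) = j$, so $n$ has a factorization of length $j$. If $n > B_S$, then Lemma~\ref{l:eventual} gives $\ell_n(F \cup \{1\}) = \ell_n(F)$ for every $F \subset \{2, \ldots, k\}$. Hence each of $\Sigma_j(n)$ and $\Sigma_{j+1}(n)$ is void or a cone with apex $1$, and their relative homology vanishes.
\end{proof}

\subsection{The algorithm}

Lemma~\ref{l:recurrence}, Theorem~\ref{t:main} and Proposition~\ref{p:range} together prove that the following procedure is correct.

\begin{alg}\label{a:betti}
Given $S = \langle n_1, \ldots, n_k \rangle$, computes every nonzero $\beta_{i,(n,j)}(G_S)$.
\begin{algorithmic}
\Function{TangentConeBettiNumbers}{$S$}
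\State $M[0] \gets 0$, and $M[n] \gets -\infty$ for $n < 0$
\ForAll{$n = 0, 1, \ldots, B_S$}
	\If{$n > 0$}
		\State $M[n] \gets 1 + \max_i M[n - n_i]$
	\EndIf
	\State $\ell[F] \gets M[n - n_F] + |F|$ for each $F \subset [k]$
	\ForAll{finite values $j$ of $\ell$}
		\State $\beta[i,n,j] \gets \dim_\kk \wH_{i-1}(\{\ell \ge j\}, \{\ell > j\}; \kk)$ for $0 \le i \le k$
	\EndFor
\EndFor
\State \Return $\beta$
\EndFunction
\end{algorithmic}
\end{alg}

\begin{remark}\label{r:runtime}
For each $n$, the relative chain complexes have total dimension at most $2^k$. With Gaussian elimination, Algorithm~\ref{a:betti} therefore uses $O(8^k(B_S + 1))$ arithmetic operations, which is $O(n_1n_k)$ for fixed $k$. Like the algorithms for length sets in~\cite[Section~3]{dynamic}, it never lists factorizations, and it needs only a sliding window of earlier values, here of size $n_1 + \cdots + n_k$. No standard basis is computed.
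\end{remark}

\subsection{Polynomial families}

Herzog and Stamate~\cite{herzogstamate} showed, building on~\cite{vu}, that the Betti numbers of the tangent cone of $\langle t + r_1, \ldots, t + r_k \rangle$ are eventually periodic in $t$. Their proof shows that these tangent cones eventually have the same Betti numbers as the monoid algebras, which fails in other polynomial families. For monoid algebras, Bogart, Goodrick and Woods~\cite{bgwsemigroups} handled arbitrary polynomial generators by means of the following result. Theorem~\ref{t:main} lets us carry their argument over to tangent cones.

\begin{thm}\cite{bgwpresburger}\label{t:presburger}
Let $X_t \subset \ZZ^d$, for $t \in \NN$, be defined by a fixed formula built from Boolean operations, quantifiers over $\ZZ$, and linear inequalities whose coefficients and constant terms lie in $\ZZ[t]$. There is a quasipolynomial $g$ such that $|X_t| = g(t)$ for all sufficiently large $t$ for which $X_t$ is finite.
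\end{thm}

\begin{thm}\label{t:families}
Fix a field $\kk$, polynomials $f_1, \ldots, f_k \in \ZZ[t]$, and $i \ge 0$. There is a quasipolynomial $g$ such that $\beta_i(G_{S_t}) = g(t)$ for all sufficiently large $t$ for which $f_1(t), \ldots, f_k(t)$ minimally generate a numerical monoid $S_t$.
\end{thm}

\begin{proof}
For each simplicial complex $\Theta$ on $\{0, \ldots, k\}$, let $X_t(\Theta)$ be the set of pairs $(n,j)$ for which the supports of the solutions of~\eqref{eq:extended}, with $n_r = f_r(t)$, generate $\Theta$. A set $F$ lies in the complex so generated exactly when~\eqref{eq:extended} has a non-negative solution with $a_r \ge 1$ for all $r \in F$. Thus $X_t(\Theta)$ is defined by a formula of the kind in Theorem~\ref{t:presburger}. For the values of $t$ under consideration, Theorem~\ref{t:main} gives
$$\beta_i(G_{S_t}) = \sum_\Theta |X_t(\Theta)| \cdot \dim_\kk \wH_{i-1}(\Theta; \kk),$$
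where the sum runs over the finitely many $\Theta$ with $\wH_{i-1}(\Theta; \kk) \ne 0$. Each of these sets $X_t(\Theta)$ is finite by Proposition~\ref{p:range}, so Theorem~\ref{t:presburger} applies to every term.
\end{proof}

\section{Dependence on the characteristic}\label{s:char}

The complexes $\Gamma(n,j)$ do not involve $\kk$. By the universal coefficient theorem, the field influences the Betti numbers of $G_S$ only through torsion in their integral homology. In this section, we find the exact number of generators at which torsion first appears.

\begin{thm}\label{t:threshold}
Fix $k \ge 1$.
\begin{enumerate}
\item[(a)] If $k \le 5$, then for every numerical monoid $S$ with $k$ minimal generators, all of the numbers $\beta_{i,(n,j)}(G_S)$ are independent of $\kk$.
\item[(b)] If $k \ge 6$, there is a numerical monoid $S$ with $k$ minimal generators for which $\beta_3(G_S)$ and $\beta_4(G_S)$ are larger in characteristic $2$ than in characteristic $0$.
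\end{enumerate}
\end{thm}

Both parts turn on the six-vertex triangulation of the real projective plane, whose use as a source of characteristic dependence goes back to Reisner~\cite{reisner}.

\begin{defn}\label{d:plane}
Let $\Pi$ be the complex on the vertex set $\ZZ/5\ZZ \cup \{\infty\}$ with the ten facets
$$\{\infty, i, i+1\} \quad \text{and} \quad \{i, i+1, i+3\}, \qquad i \in \ZZ/5\ZZ.$$
\end{defn}

The facets of the second kind are the complements in $\ZZ/5\ZZ$ of the pairs of non-consecutive residues. The groups $\wH_1(\Pi; \kk)$ and $\wH_2(\Pi; \kk)$ are one-dimensional in characteristic $2$, and they vanish in all other characteristics.

\subsection{At most five generators}

We use the enumeration of $\QQ$-acyclic complexes on six vertices, due to Bolker and Kalai.

\begin{thm}\cite{bolker,kalai}\label{t:hypertrees}
Let $T$ be a set of ten triangles on six vertices whose boundaries are linearly independent over $\QQ$. Either these boundaries form a $\ZZ$-basis for the $1$-cycles of the complete graph $K_6$, or $T$ is the set of facets of a copy of $\Pi$.
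\end{thm}

The following consequence is well known. We derive it for completeness.

\begin{lemma}\label{l:sixvertices}
If a simplicial complex $\Theta$ with at most six vertices has torsion in its integral homology, then $\Theta \cong \Pi$.
\end{lemma}

\begin{proof}
View $\Theta$ inside the simplex on six vertices. By Alexander duality and the universal coefficient theorem, $\wH_i(\Theta; \ZZ)$ has the same torsion as $\wH_{2-i}(\Theta^\vee; \ZZ)$, where $\Theta^\vee$ is the Alexander dual. Homology in degrees at most $0$ is free, so the torsion lies in $\wH_1(\Theta; \ZZ)$. This means that the boundaries of the set $T$ of triangles of $\Theta$ span a lattice that is not saturated in the group of $1$-chains.

Consider the rank $10$ matroid given by the boundaries of all twenty triangles. It has no loops, and it has no coloops because each triangle lies on a tetrahedron. Call a basis $B$ \emph{admissible} if it contains a maximal independent subset $I$ of $T$. Every admissible basis is a copy of $\Pi$. Indeed, otherwise Theorem~\ref{t:hypertrees} shows that $I$ spans a saturated lattice, which must then be the lattice spanned by $T$.

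Fix such a pair $I \subset B$. If $I \ne B$, we may exchange an element of $B \setminus I$ for a triangle outside of $B$. If $I = B \ne T$, we may exchange an element of $T \setminus B$ into $B$. Either way, we obtain a second admissible basis with nine triangles in common with $B$. This is impossible, since any nine facets of $\Pi$ determine the tenth, as the triangle formed by the edges that they cover only once. So $T = B$. Finally, $\Pi$ contains every edge and does not contain the boundary of a tetrahedron, so $\Theta \cong \Pi$.
\end{proof}

With five generators, $\Gamma(n,j)$ may have six vertices, so Lemma~\ref{l:sixvertices} alone does not suffice. The next two lemmas rule out $\Pi$.

\begin{lemma}\label{l:twocolor}
For each $(n,j)$, the set $\{0, \ldots, k\}$ can be split into two parts so that every facet of $\Gamma(n,j)$ with at least two vertices meets both parts.
\end{lemma}

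\begin{proof}
If $n \le 0$, there are no such facets, so assume $n > 0$. Put $c_0 = n$, and put $c_i = jn_i - n$ for $i \in [k]$. At most one of these numbers is zero, since the $n_i$ are distinct. Every solution of~\eqref{eq:extended} satisfies
$$a_0c_0 + a_1c_1 + \cdots + a_kc_k = a_0n + jn - n(j + a_0) = 0.$$
So if its support has at least two elements, it contains an index with $c_i < 0$ and an index with $c_i > 0$. By Lemma~\ref{l:complexes}, the parts $\{i : c_i < 0\}$ and $\{i : c_i \ge 0\}$ are as required.
\end{proof}

\begin{lemma}\label{l:notwocolor}
However the vertices of $\Pi$ are split into two parts, one part contains a facet.
\end{lemma}

\begin{proof}
If the part containing $\infty$ has two consecutive residues, it contains a facet of the first kind. If not, its residues lie in a pair of non-consecutive residues, and the other part contains a facet of the second kind.
\end{proof}

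\begin{proof}[Proof of Theorem~\ref{t:threshold}(a)]
Each $\Gamma(n,j)$ has at most six vertices, and it is not isomorphic to $\Pi$ by Lemmas~\ref{l:twocolor} and~\ref{l:notwocolor}. Its integral homology is therefore torsion-free by Lemma~\ref{l:sixvertices}, and the claim follows from Theorem~\ref{t:main}.
\end{proof}

\subsection{Six or more generators}

We now give a monoid with six generators in which $\Pi$ appears as one of the complexes $\Sigma_j(n)$. Index the generators by the vertices of $\Pi$, and let
$$\begin{array}{lll}
m_0 = 30735, \qquad & m_1 = 28666, \qquad & m_2 = 24678, \\
m_3 = 21934, & m_4 = 17836, & m_\infty = 240833.
\end{array}$$
Their sum is $W = 364682$. They were chosen so that, for $(d_0, \ldots, d_4) = (10, 11, 13, 15, 17)$,
\begin{equation}\label{eq:cyclic}
d_im_i + 2m_{i+1} = W \qquad \text{for each } i \in \ZZ/5\ZZ.
\end{equation}
Note that $m_0 = 3^2 \cdot 5 \cdot 683$ and $m_1 = 2 \cdot 11 \cdot 1303$ are coprime. Let $\one \in \ZZ^6$ be the all-ones vector.

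\begin{lemma}\label{l:lattice}
The five vectors $\vv_i = d_i\ee_i + 2\ee_{i+1} - \one$ form a $\ZZ$-basis for the lattice of integer relations among $m_0, \ldots, m_4, m_\infty$.
\end{lemma}

\begin{proof}
Each $\vv_i$ is a relation by~\eqref{eq:cyclic}. Let $D$ be the $5 \times 5$ matrix with rows $d_i\ee_i + 2\ee_{i+1}$, and let $J$ be the $5 \times 5$ all-ones matrix. We have $\det D = d_0 \cdots d_4 + 2^5 = W$, and by~\eqref{eq:cyclic}, $D^{-1}$ sends the all-ones column to the column with entries $m_i/W$. The matrix determinant lemma gives
$$\det(D - J) = W\Big(1 - \frac{m_0 + \cdots + m_4}{W}\Big) = m_\infty.$$
This is the maximal minor of the matrix with rows $\vv_i$ that omits the column $\infty$. In particular, that matrix has rank $5$. By Cramer's rule, its signed maximal minors are proportional to $(m_0, \ldots, m_4, m_\infty)$, so they equal these numbers up to sign. As they are relatively prime, the $\vv_i$ span a saturated lattice of rank $5$.
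\end{proof}

\begin{prop}\label{p:sixgens}
The numbers $m_0, \ldots, m_4, m_\infty$ minimally generate a numerical monoid. In it, the element $n = W + 2m_\infty = 846348$ has exactly eleven factorizations. One has length $8$ and full support. The other ten are longer, and their supports are the ten facets of $\Pi$.
\end{prop}

\begin{proof}
One factorization of $n$ is $\bb = \one + 2\ee_\infty$, which has length $8$. By Lemma~\ref{l:lattice}, every factorization has the form $\aa = \bb + \sum_i c_i\vv_i$ with $c_i \in \ZZ$. Writing $c = c_0 + \cdots + c_4$, we have
$$a_\infty = 3 - c
\qquad \text{and} \qquad
a_i = d_ic_i + 2c_{i-1} + 1 - c \quad \text{for } i \in \ZZ/5\ZZ.$$
Since $n < 4m_\infty$, we have $0 \le a_\infty \le 3$, so $0 \le c \le 3$.

We first show that no $c_i$ is negative. If $c_i < 0$, then $a_i \ge 0$ gives $2c_{i-1} \ge 10|c_i| - 1$. Hence $c_{i-1} \ge 5|c_i|$, and so $c_{i-1} + c_i \ge 4$. The pairs $\{i-1, i\}$ with $c_i < 0$ are disjoint, because $c_{i-1} > 0$ for each of them, and the remaining coefficients are non-negative. A negative coefficient would thus force $c \ge 4$.

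If $c = 0$, then $\aa = \bb$. If $c = 1$, then $\aa = \bb + \vv_i = 2\ee_\infty + d_i\ee_i + 2\ee_{i+1}$ for some $i$. This is a factorization, with support $\{\infty, i, i+1\}$.

Suppose $c \ge 2$. Whenever $c_i = 0$, the inequality $a_i \ge 0$ gives $c_{i-1} > 0$. So no two consecutive coefficients vanish, and at least three coefficients are positive. It follows that $c = 3$, and that $(c_0, \ldots, c_4)$ is the indicator vector of the complement $A$ of a pair of non-consecutive residues. For each such $A$, we have $a_\infty = 0$, while $a_i = 2 + 1 - 3 = 0$ for $i \notin A$ and $a_i \ge d_i - 2 > 0$ for $i \in A$. So $\aa$ is a factorization with support $A$.

This lists all factorizations. Those other than $\bb$ are longer than $\bb$, since the coordinates of $\vv_i$ sum to $d_i - 4 > 0$. Lastly, if one generator were a sum of the others, substituting that sum into $\bb$ would give a second factorization whose support has at least five elements. There is none, so the generating set is minimal.
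\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:threshold}(b)]
For $k = 6$, take the monoid $S$ and the element $n$ of Proposition~\ref{p:sixgens}. Then $\Sigma_8(n)$ is the full simplex and $\Sigma_9(n) = \Pi$, so Theorem~\ref{t:main} and the long exact sequence of this pair give
$$\beta_{i,(n,8)}(G_S) = \dim_\kk \wH_{i-2}(\Pi; \kk).$$
For $i = 3$ and $i = 4$, this is $1$ in characteristic $2$ and $0$ in characteristic $0$. By the universal coefficient theorem, no other degree contributes less in characteristic $2$ than in characteristic $0$. So $\beta_3(G_S)$ and $\beta_4(G_S)$ are larger in characteristic $2$.

To pass from $k$ to $k + 1$, double the generators and adjoin an odd generator larger than $2n$. The resulting generating set is minimal, and $2n$ has the same factorizations in the new monoid as $n$ had in the old one. The same argument then applies.
\end{proof}

\subsection{Complete intersections}

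If $S$ is a complete intersection with $k$ generators, then $\kk[S]$ is resolved by a Koszul complex, so its Betti numbers are $\binom{k-1}{i}$ over every field. Our last result shows that the homology governing $G_S$ can nevertheless be arbitrary. It is an analog of a realization theorem of Bruns and Herzog for monoid algebras~\cite[Theorem~2.1]{brunsherzog}.

\begin{thm}\label{t:universal}
For every nonvoid simplicial complex $\Theta$, there are a complete intersection numerical monoid $S$ and a degree $(n,r)$ such that
$$\beta_{i,(n,r)}(G_S) = \dim_\kk \wH_{i-2}(\Theta; \kk)$$
for all $i$ and every field $\kk$.
\end{thm}

\begin{proof}
Choose $r \ge 2$ so that the vertices of $\Theta$ lie in $[r-2]$. Let $F_1, \ldots, F_s$ be its facets, and let $N_h = [r] \setminus F_h$. Choose distinct primes $p_1, \ldots, p_r$, and put
$$u_i = p_1 \cdots p_r/p_i, \qquad u = \sum_{i \in [r]} u_i, \qquad w_h = \sum_{i \in N_h} u_i.$$
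Choose distinct primes $q_1, \ldots, q_s$ larger than $u$, with product $Q$. Let $S$ be generated by
$$n_i = Qu_i \quad (i \in [r]) \qquad \text{and} \qquad n_{r+h} = Qw_h/q_h \quad (h \in [s]).$$
The only generator not divisible by $q_h$ is $n_{r+h}$. As $\gcd(u_1, \ldots, u_r) = 1$, it follows that $S$ is a numerical monoid. Its generators satisfy the $r + s - 1$ relations
\begin{equation}\label{eq:cirelations}
q_hn_{r+h} = \sum_{i \in N_h} n_i \quad (h \in [s]),
\qquad
p_in_i = p_1n_1 \quad (2 \le i \le r).
\end{equation}
Using these from left to right, in the order given, any factorization can be brought to one with $a_{r+h} < q_h$ for all $h$ and $a_i < p_i$ for $2 \le i \le r$. An element has only one factorization of this form: reduction modulo $q_h$ determines $a_{r+h}$, and then reduction modulo $p_i$ determines $a_i$. So~\eqref{eq:cirelations} is a presentation, and $S$ is a complete intersection.

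Now let $n = Qu$. The number $u$ has only one expression as a non-negative combination of $u_1, \ldots, u_r$, since the coefficient of $u_i$ must be $1$ modulo $p_i$. In a factorization $\aa$ of $n$, each $a_{r+h}$ is a multiple of $q_h$, and applying the first relations in~\eqref{eq:cirelations} must produce $\ee_1 + \cdots + \ee_r$. Every $N_h$ contains $r$, so at most one such relation is applied, and at most once. The factorizations of $n$ are therefore
$$\ee_1 + \cdots + \ee_r
\qquad \text{and} \qquad
q_h\ee_{r+h} + \sum_{i \in F_h} \ee_i \quad (h \in [s]).$$
The first has length $r$, and the others are longer since $q_h > u \ge r$.

The generating set is minimal. Indeed, $n_{r+h}$ is needed by divisibility. If some $n_i$ with $i \le r$ were a sum of the other generators, then $n$ would have a second factorization whose support meets $\{r-1, r\}$, and it has none.

From the list above, $\Sigma_r(n) \setminus \Sigma_{r+1}(n)$ consists of the subsets of $[r]$ that are not faces of $\Theta$. By Theorem~\ref{t:main}, $\beta_{i,(n,r)}(G_S)$ is the dimension of the homology in degree $i - 1$ of the simplex on $[r]$ relative to $\Theta$, which is $\wH_{i-2}(\Theta; \kk)$.
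\end{proof}

Taking for $\Theta$ a complex with $p$-torsion in its homology gives the following.

\begin{cor}\label{c:everyprime}
For every prime $p$, there is a complete intersection numerical monoid whose tangent cone has different total Betti numbers in characteristics $p$ and $0$.
\end{cor}

\section{Future Work}\label{s:futurework}

Theorem~\ref{t:threshold} locates the first occurrence of $2$-torsion. For odd primes, we have only the lower bound in that theorem and the large examples of Theorem~\ref{t:universal}.

\begin{prob}\label{pr:oddprimes}
For an odd prime $p$, find the least number of generators of a numerical monoid whose tangent cone has different Betti numbers in characteristics $p$ and $0$.
\end{prob}

The same question is of interest for complete intersections, where any dependence on the field is invisible in $\kk[S]$. Applied to $\Pi$, the proof of Theorem~\ref{t:universal} uses $18$ generators, which is unlikely to be optimal.

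\begin{prob}\label{pr:cithreshold}
Find the least number of generators of a complete intersection numerical monoid whose tangent cone has Betti numbers that depend on the field.
\end{prob}

Finally, Lemma~\ref{l:twocolor} is the only restriction on the shape of $\Gamma(n,j)$ that we have used. Further restrictions would translate into bounds on Betti numbers.

\begin{prob}\label{pr:whichcomplexes}
For each $k$, determine which simplicial complexes on $\{0, \ldots, k\}$ occur as $\Gamma(n,j)$ for a numerical monoid with $k$ generators.
\end{prob}

\end{document}
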